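# Aim at the farthest inliers: a short proof that greedy sampling works for k-center with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Yu and Wang proved that a randomized version of Gonzalez's algorithm is a bi-criteria 2-approximation for $k$-center with outliers. Their proof and its later refinement use a case distinction in each round, a supermartingale, and the Azuma–Hoeffding inequality. We give a proof consisting of one pigeonhole argument and one application of Chebyshev's inequality. For the same algorithm and the same number of rounds, it raises the guaranteed success probability from less than $0.23(1-\eta)$ to $1-\eta$, where $\eta$ is the algorithm's confidence parameter. It also gives a stronger conclusion, from which their other guarantees for greedy sampling, including the coreset theorem, follow in a few lines each.

## 1. The theorem

### Setting

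Let $(X,d)$ be a metric space with $n$ points, and let $k\ge1$ and $1\le z<n$ be integers. Let $r$ be the least radius for which $k$ balls cover at least $n-z$ points of $X$. The balls are centered in $X$ or, in the Euclidean version, anywhere in $\mathbb R^D$. In either version, an optimal solution partitions a set of $n-z$ *inliers* into at most $k$ *clusters* of diameter at most $2r$.

For a set $E$ of centers and $\epsilon\ge0$, let $\phi_\epsilon(X,E)$ be the least $R\ge 0$ such that at most $(1+\epsilon)z$ points of $X$ are at distance more than $R$ from $E$.

Fix $\epsilon>0$ and $\eta\in(0,1)$, and put $s=\lceil\epsilon z\rceil$. We assume $z+s\le n$, since otherwise $n<(1+\epsilon)z$ and every point may be discarded. The following is Algorithm 1 of Ding, Yu and Wang [5], with non-integer quantities rounded up.

> **Greedy sampling.** Start with $E=\emptyset$. In each of $t$ rounds, draw a sample of independent uniform points from a *pool* and add it to $E$.
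>
> - In round 1, the pool is $X$ and the sample size is $\lceil\frac{n}{n-z}\ln\frac1\eta\rceil$.
> - In each later round, the pool consists of the $z+s$ points farthest from $E$, with ties broken arbitrarily. The sample size is $b=\lceil\frac{1+\epsilon}{\epsilon}\ln\frac1\eta\rceil$.

Since $z+s\le n$, the first sample also has size at most $b$, so $|E|\le tb$. Maintaining the distances to $E$ and using linear-time selection [3] gives running time $O(tbn)$. For constant $\eta$, $\epsilon\le1$ and $t=O(k)$, this means $O(k/\epsilon)$ centers and $O(kn/\epsilon)$ time. In $\mathbb R^D$, all running times acquire a factor $D$.

### Previous results

The main theorem of [5] is the following.

**Theorem A** (Ding, Yu and Wang [5, Theorem 1]). *For $t=(k+\sqrt k)/(1-\eta)$, we have $\phi_\epsilon(X,E)\le2r$ with probability at least $(1-\eta)(1-e^{-(1-\eta)/4})$.*

The extended version obtains a higher probability by running more rounds.

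**Theorem B** (Ding, Huang, Liu, Yu and Wang [4, Section 3.1]). *For $\eta<1/2$ and $t=ck/(1-\eta)$, where $c=2+\frac{2}{k(1-\eta)}\ln\frac1\eta$, we have $\phi_\epsilon(X,E)\le2r$ with probability at least $1-2\eta$.*

The proofs in [4, 5] are the simplest known to me. Both adapt a supermartingale argument of Aggarwal, Deshpande and Kannan [1].

In related work, Bhaskara, Vadgama and Xu [2] independently gave a similar algorithm that uses an estimate of the optimum. Forster, Nazari, Rao and Skarlatos [6] implement greedy sampling on graphs in nearly linear time, with ratio $2+\epsilon$. Grunau and Rozhoň [8] analyze sampling for $k$-means with outliers using stochastic domination and a Chernoff bound.

### What is new

**Theorem 1.** *Let $I\subseteq X$ be any set of $n-z$ points, partitioned into at most $\ell$ clusters of diameter at most $\Delta$, where $\ell$ is a positive integer. If $t\ge(\ell+\sqrt\ell)/(1-\eta)$, then with probability at least $1-\eta$,*

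$$\text{fewer than }\epsilon z\text{ points of }I\text{ are at distance more than }\Delta\text{ from }E. \tag{$*$}$$

Only $z$ points lie outside $I$, so $(*)$ implies $\phi_\epsilon(X,E)\le\Delta$. Taking the optimal clusters, with $\ell=k$ and $\Delta=2r$, gives Theorem A. It also gives Theorem B, because $ck\ge2k\ge k+\sqrt k$. In both cases the probability improves to $1-\eta$.

The pigeonhole argument below goes back to Gonzalez [7]. The observations that the pool contains at least $\epsilon z$ inliers, and that a distant inlier lies in a cluster without a center, are from [5]. The new step is the choice of what to count: the rounds that sample one of the $s$ *farthest inliers*. Although the algorithm is adaptive, these events are exactly independent.

## 2. Proof of Theorem 1

Call the points of $I$ inliers. At any moment, call an inlier *uncovered* if no point of the current set $E$ is within distance $\Delta$ of it. Thus $(*)$ fails exactly when at least $s$ inliers are uncovered at the end.

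Give each round a *target* inside its pool. The target of round 1 is $I$. A later pool has $z+s$ points, so it contains at least $s$ inliers. Its target consists of the $s$ of these that are farthest from $E$, with ties broken by a fixed order. By the definition of the pool, they are also $s$ farthest points of all of $I$.

A round is a *hit* if its sample meets its target. Let $H$ be the number of hits.

**Step 1: if $(*)$ fails, then $H\le\ell-1$.** Suppose at least $s$ inliers are uncovered at the end. Since $E$ only grows, they were uncovered all along. So every target, at the start of its round, consisted of uncovered inliers. The cluster of an uncovered inlier contains no point of $E$. Hence every hit puts a center in a cluster that had none, and at the end some cluster still has none. Therefore $H\le\ell-1$.

**Step 2: $\Pr[H\le\ell-1]\le\eta$.** The sizes of the pool, target and sample of round $j$ are fixed in advance. So round $j$ is a hit with the same probability $p_j$ whatever happened earlier, and the hits are therefore independent.

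The target is a fraction $\tau$ of the pool, where $\tau=\frac{n-z}{n}$ in round 1 and $\tau=\frac{s}{z+s}\ge\frac{\epsilon}{1+\epsilon}$ afterwards. The sample size is at least $\frac1\tau\ln\frac1\eta$, so

$$1-p_j\le(1-\tau)^{\frac1\tau\ln\frac1\eta}\le\eta .$$

Write $\mathbb E H=\sum_jp_j=\ell+x$. Then $x\ge(1-\eta)t-\ell\ge\sqrt\ell$, and $\operatorname{Var}H=\sum_jp_j(1-p_j)\le\eta(\ell+x)$. By Chebyshev's inequality,

$$\Pr[H\le\ell-1]\;\le\;\frac{\eta(\ell+x)}{(x+1)^2}\;\le\;\frac{\eta(x^2+x)}{(x+1)^2}\;<\;\eta.\qquad\blacksquare$$

## 3. Comparison with the earlier proof

The proofs in [4, 5] count the rounds in which a new optimal cluster receives a center. The probability of that event depends on the past, and it can drop to zero once the solution is already good. They therefore proceed in four stages:

1. Treat the first round in a separate lemma.
2. Prove that in each later round, either the solution is already good or progress is likely.
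3. Restrict attention to the case in which the first alternative never occurs.
4. Build a supermartingale from the dependent progress indicators and apply Azuma–Hoeffding.

A hit has the same probability whether or not the solution is already good. Its definition involves neither the clusters nor $\Delta$. This separates the geometry (Step 1, which is deterministic) from the probability (Step 2, which concerns independent coins). No martingale, stopping time, stochastic domination or exponential concentration inequality is needed.

**Remark 1.** For Theorem B, even independence and variances are unnecessary. The expected number of misses is at most $\eta t$, and by Step 1 failure requires more than $t-k\ge t/2$ misses. Markov's inequality bounds the failure probability by $2\eta$.

**Remark 2.** The proof also applies to larger fixed sample sizes, for example with logarithms to base 2. It applies to sampling without replacement as well, taking the whole pool if it is smaller than the sample size. In both cases the hit probability still depends only on the three sizes, and it can only increase.

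## 4. The other guarantees for greedy sampling

This section is not needed for the main theorem. It derives Theorems 2, 3, 4, 6 and 7 of [5]. The remaining Theorem 5 of [5] concerns uniform sampling and VC dimension, and is not treated here.

### Discarding exactly z points

**Corollary 2** (cf. [5, Theorem 2]). *Suppose every optimal cluster has at least $\epsilon z$ points and $t\ge(k+\sqrt k)/(1-\eta)$. Then $\phi_0(X,E)\le4r$ with probability at least $1-\eta$.*

*Proof.* By $(*)$ with $\Delta=2r$, every cluster has a point within $2r$ of $E$. Every cluster has diameter at most $2r$, so all inliers are within $4r$ of $E$. $\blacksquare$

### Using only k centers

**Corollary 3** (cf. [5, Theorems 3 and 4]). *Run $k$ rounds, sampling one point in each. With probability at least $(1-\frac zn)(\frac{\epsilon}{1+\epsilon})^{k-1}$, both of the following hold.*

1. *$\phi_\epsilon(X,E)\le2r$.*
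2. *If every optimal cluster has at least $\epsilon z$ points and the optimal centers are pairwise more than $4r$ apart, then $\phi_0(X,E)\le2r$.*

*Proof.* With at least the stated probability, all $k$ rounds are hits. Step 1 does not use the sample sizes, so $(*)$ then holds with $\Delta=2r$. This proves part 1.

In part 2, $(*)$ shows that each cluster has a point within $2r$ of some $e\in E$. This $e$ is an inlier, because every round was a hit. Inliers in different clusters are more than $2r$ apart, so $e$ belongs to that same cluster. Thus $E$ meets every cluster, and all inliers are within $2r$ of $E$. $\blacksquare$

### Doubling metrics and coresets

As in [5], suppose that the set $I$ of optimal inliers has constant doubling dimension $\rho$. That is, every ball of $(I,d)$ is covered by at most $2^\rho$ balls of half the radius. Nothing is assumed about the outliers.

Suppose first that the optimal centers belong to $I$, as the count in [5] implicitly does. Halving $i$ times then partitions $I$ into at most

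$$\ell_i=\lfloor 2^{\rho i}k\rfloor\quad\text{sets of diameter at most }2r/2^i. \tag{1}$$

If the centers need not belong to $I$, start instead from a ball of radius $2r$ around one point of each cluster. One more halving is needed, so $\ell_{i+1}$ replaces $\ell_i$ below. This changes only constant factors.

**Corollary 4** (cf. [5, Theorem 6]). *If $t\ge(\ell_1+\sqrt{\ell_1})/(1-\eta)$, then $\phi_\epsilon(X,E)\le r$ with probability at least $1-\eta$.*

*Proof.* Apply Theorem 1 to the partition (1) with $i=1$. $\blacksquare$

A *$\mu$-coreset* is a weighted subset $S$ of $X$ such that

$$|\phi_0(S,A)-\phi_0(X,A)|\le\mu\,\phi_0(X,A)$$

for every set $A$ of $k$ centers. Weights are multiplicities, as in the coreset proof of [5] and the definition in [4].

**Corollary 5** (cf. [5, Theorem 7]). *Let $\mu\in(0,1)$ and let $\eta$ be constant. In time $O((2/\mu)^\rho kn)$ one can construct a weighted set of $2z+O((2/\mu)^\rho k)$ points that is a $\mu$-coreset with probability at least $1-\eta$.*

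*Proof.* If $n<2z$, return $X$. Otherwise, let $i=\lceil\log_2(2/\mu)\rceil$ and $\ell=\ell_i=O((2/\mu)^\rho k)$. Run greedy sampling with $\epsilon=1$ for $\lceil(\ell+\sqrt\ell)/(1-\eta)\rceil$ rounds.

As in [5], move every point within distance $\phi_1(X,E)$ of $E$ to its nearest center. Leave the remaining points, at most $2z$ of them, in place. The resulting multiset $S$ has $2z+O(\ell)$ distinct points and is computed in time $O(\ell n)$.

By Theorem 1 and (1), with probability at least $1-\eta$ we have $\phi_1(X,E)\le\mu r$, so no point moves by more than $\mu r$. For any set $A$ of $k$ centers, $\phi_0(\cdot,A)$ is the $(z+1)$-st largest of the $n$ distances to $A$. Each distance changes by at most $\mu r$, so the $(z+1)$-st largest does too. Finally, $r\le\phi_0(X,A)$ by the definition of $r$. $\blacksquare$
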